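# The Round–Volume Trade-off of All-Reduce

Claude

*Autonomous unpublished manuscript*

### Abstract

In the all-reduce operation, each of $p$ nodes holds a vector and every node must learn the sum. The least communication volume needed in a given number $R$ of rounds is studied for the standard fully connected $k$-port model, with arbitrary, possibly nonlinear, coding allowed. For $p=(k+1)^d$ the whole trade-off is determined: with $R=d+r$ and $0\le r\le d$, the least volume is exactly
$$\tfrac{2}{k}\bigl(1-(k+1)^{-r}\bigr)+(d-r)(k+1)^{-r}$$
vector lengths. The hybrid algorithms of the early 1990s are therefore optimal for every start-up cost and bandwidth. For single-port networks of any size, a bandwidth-optimal all-reduce is shown to need exactly $2\lceil\log_2p\rceil-1$ rounds if $p$ is even and $2\lceil\log_2p\rceil$ rounds if $p$ is odd. For fewer rounds, two new single-port schemes are presented. They are shown to give the asymptotically least excess volume, except possibly when $2^R/p$ approaches an integer. The converse rests on an entropy inequality that charges the information about the sum to the two endpoints of each message.

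## I. INTRODUCTION

All-reduce is one of the basic operations of parallel computing. It combines gradients in data-parallel training, partial activations in tensor-parallel inference, and inner products in iterative solvers. Its cost is usually measured in the linear model, in which a message of $n$ symbols takes time $\alpha+\beta n$ [1], [2]. An algorithm for vectors of length $m$ then takes time $\alpha R+\beta mV$. Here $R$ is the number of rounds, and the *volume* $V$ is the sum over the rounds of the longest message, measured in vector lengths.

Each term is well understood on its own. With one port per node, $\lceil\log_2p\rceil$ rounds are necessary and sufficient [3], [4], and the least volume is $2(1-1/p)$ [5]. However, the round-optimal algorithms have volume $\lceil\log_2p\rceil$, while the standard volume-optimal ones use $2\lceil\log_2p\rceil$ rounds [6]. Hybrids that interpolate between the two go back to van de Geijn [7] and to Bruck and Ho [4]. To our knowledge, no matching lower bound involving both $R$ and $V$ has been available. It has thus remained open whether a different schedule, or coding across the entries of the vectors, can give a better trade-off.

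We show that this is impossible when $p$ is a power of $k+1$, where $k$ is the number of ports: the hybrid algorithm is exactly optimal for every $R$. The lower bound holds even for the average traffic per port. For single-port networks we also treat arbitrary $p$. We find the exact number of rounds needed for bandwidth optimality, which depends on the parity of $p$. With fewer rounds, we show that
$$V-2\sim\frac{\log_2(p^2/2^R)}{\lfloor 2^R/p\rfloor}$$
for the best protocol, in the asymptotic regimes specified in Theorem 3. This requires new algorithms, one of which routes partial sums by the Chinese remainder theorem.

The converse starts from the observation that, when time is short, every node must disclose its whole input in the first few rounds. The messages of these rounds can then take the place of the inputs. Unless traffic has been wasted they are independent, and each is known to only two nodes. This limits what the last rounds can deliver on their own, and a path count gives the traffic that the middle rounds must carry.

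Algorithms for arbitrary $p$ are developed in [4], [6], [8] and [9]. In particular, Kolmakov and Zhang [9] give one for each $R$ between $\lceil\log_2p\rceil$ and $2\lceil\log_2p\rceil$. Round–volume trade-offs for all-to-all communication are studied in [10]. In [11] and [12], latency and bandwidth are optimized jointly for all-reduce algorithms composed of a reduce-scatter and an all-gather. The closest lower bounds concern models without coding. For gossiping by telephone calls, Labahn [13] found the least number of rounds of a scheme with the fewest calls, and Czumaj, Gąsieniec and Pelc [14] gave approximate trade-offs between time and the number of calls. For uncoded all-reduce on even square tori, Lu et al. [15] show that the fastest minimum-traffic schedules pass through an exchange between two roots. A similar structure appears in our Theorem 2. Without a limit on the rounds, Zhou and Sun [16] bound the rate of coded all-reduce, and Yang [17] characterizes the optimal bandwidth of merge-and-copy schedules on symmetric networks. Our converse uses the rectangle property of protocols [18] and adapts the chain-rule proof of Shearer's lemma [19].

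We write $[x]^+=\max\{0,x\}$. A set in a subscript denotes the corresponding tuple of variables, and $X_{-i}$ denotes all inputs other than $X_i$.

Section II describes the model, and Section III develops the lower bound and three schemes. The exact trade-off is proved in Section IV. Section V treats single-port networks of arbitrary size.

## II. SYSTEM MODEL

Let $\Gamma$ be a nontrivial finite abelian group. There are $p\ge2$ nodes, and node $v$ holds $X_v\in\Gamma^m$. Communication takes place in $R$ rounds, according to a schedule fixed in advance. Each round consists of directed *calls* between distinct nodes. In a round, every node sends at most $k$ calls and receives at most $k$ calls.

The *state* $Y_v(t)$ consists of $X_v$ and the messages received by $v$ in rounds $1,\dots,t$. A call $e$ sent by $u$ in round $t$ carries a message $T_e$, which is an arbitrary function of $Y_u(t-1)$ with values in a finite set $\mathcal A_e$. Its *length* is $c_e=\log|\mathcal A_e|/\log|\Gamma^m|$. For all inputs, every node $j$ must recover $S=\sum_vX_v$ from $Y_j(R)$. Algorithms designed for a generic associative and commutative operation are special cases of such protocols.

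*Definition 1:* The *volume*, *total traffic* and *mean load* of a protocol are
$$V=\sum_{t=1}^R\ \max_{e\text{ in round }t}c_e,\qquad C=\sum_ec_e,\qquad \bar V=\frac{C}{kp}.$$
Their definitions give $\bar V\le V$. The infima of $V$ and $\bar V$ over all $m$ and all $R$-round protocols are denoted by $V^*(p,R)$ and $\bar V^*(p,R)$. Empty rounds are allowed.

Throughout, we let
$$b=k+1,\qquad d=\lceil\log_bp\rceil,\qquad r=R-d,\qquad \theta=\frac{b^R}{p},\qquad q=\frac p\theta .$$

The *time graph* has vertices $(v,t)$ for $0\le t\le R$. It has an edge from $(v,t-1)$ to $(v,t)$ for every $v$ and $t$, and an edge from $(u,t-1)$ to $(v,t)$ for every call from $u$ to $v$ in round $t$. All in-degrees and out-degrees are at most $b$.

In the lower bounds the inputs are independent and uniform, and entropy is normalized so that $H(X_v)=1$. Then $H(T_e)\le c_e$, and $S$ is uniform and independent of $X_{-i}$ for each $i$. Put $\sigma_j(t)=I(S;Y_j(t))$. Since node $j$ recovers $S$,
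$$\text{the calls received by $j$ after round $t$ have total length at least }1-\sigma_j(t).\tag{1}$$
The state $Y_j(d-1)$ depends on at most $b^{d-1}<p$ inputs, so $\sigma_j(d-1)=0$. In particular $R\ge d$ is necessary, and we assume it from now on.

## III. BOUNDS ON THE VOLUME

### A. Lower Bound

Fix $a\le R$ with $b^{R-a}<p$, and call rounds $1,\dots,a$ *early*. Write the total length of the early calls as $p+D$. Let $F_i$ be the set of nodes $v$ such that $(v,a)$ is reachable from $(i,0)$. Each node lies in at most $b^a$ of these sets.

*Lemma 1:*

(a) Each $X_v$ is a function of the early messages sent and received by $v$. Hence $D\ge0$, and if $D=0$ the early messages are mutually independent.

(b) For each $i$ there is a function $G_i$ of $X_{-i}$ that determines $Y_v(a)$ for all $v\notin F_i$. There are also weights $w_i(v)\ge0$ such that, for every set $N$ of nodes,
$$I(S;Y_N(a)\mid G_i)\le\sum_{v\in N}w_i(v).\tag{2}$$
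The weights satisfy $\sum_vw_i(v)\le2+D$ for each $i$, and
$$\sum_{i,v}w_i(v)\le2p+b^{a-1}D.\tag{3}$$

*Proof:* See Appendix A. ∎

Since $G_i$ is independent of $S$, we have
$$H(S\mid G_i)=1,\qquad \sigma_j(t)\le I(S;Y_j(t)\mid G_i).\tag{4}$$

Now let $1\le M\le R-a$, and call rounds $a+1,\dots,a+M$ the *middle* rounds. Write the total length of their calls as $kM\mu$. A *middle path* is a path in the time graph from time $a$ to time $a+M$ that contains at least one call. Let $\bar c(\pi)$ be the average length of the calls on such a path $\pi$.

*Lemma 2:* The sum of $\bar c(\pi)$ over all middle paths is at most $(b^M-1)\mu$. For every $i$ and $N$,
$$I(S;Y_N(a+M)\mid G_i)\le I(S;Y_N(a)\mid G_i)+\sum_{\pi:F_i\to N}\bar c(\pi),\tag{5}$$
where the sum is over the middle paths that start in $F_i$ and end in $N$.

*Proof:* A middle call lies on at most $\binom{M-1}{s-1}k^{s-1}$ middle paths having exactly $s$ calls. Its coefficient in $\sum_\pi\bar c(\pi)$ is therefore at most
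$$\sum_{s=1}^M\binom{M-1}{s-1}\frac{k^{s-1}}s=\frac{b^M-1}{kM},$$
which proves the first claim.

Form a set $Z$ by taking a shortest call from each middle path from $F_i$ to $N$. Then $H(T_Z)$ is at most the sum in (5). Tracing the computation backwards, $Y_N(a+M)$ is a function of $T_Z$ and of the states $Y_v(a)$ from which a path avoiding $Z$ leads to $N$. Such a node $v$ lies either in $N$ or outside $F_i$. Hence $Y_N(a+M)$ is a function of $(G_i,Y_N(a),T_Z)$, and (5) follows. ∎

Let $a'=R-a-M$ be the number of remaining rounds. For each $j$, let $N_j$ be the set of nodes $v$ such that $(v,a+M)$ reaches $(j,R)$. Each node lies in at most $b^{a'}$ of these sets. For $N=N_j$, the left side of (5) equals 1. Summing over all $i$ and $j$, and using (2) and (3), we obtain
$$p^2\le b^{a'}\bigl(2p+b^{a-1}D\bigr)+b^{a+a'}(b^M-1)\mu.\tag{6}$$
For $M=0$ the same inequality, without its last term, follows directly from (2) and (3).

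We record one further consequence, for $R=2d-1$ and $a=d$. By (2) and (4), $\sigma_j(d)\le w_i(j)$ for all $i$ and $j$. Averaging over $i$ gives $\sum_j\sigma_j(d)\le2+b^{d-1}D/p$. Thus, by (1),
$$C\ \ge\ p+D+\sum_j\bigl(1-\sigma_j(d)\bigr)\ \ge\ 2p-2+\Bigl(1-\frac{b^{d-1}}p\Bigr)D.\tag{7}$$

*Proposition 1:* Every protocol has $\bar V\ge\frac2k(1-\frac1p)$. If $R\le2d-2$, then
$$\bar V\ge\frac2k+\frac{[\log_bq-3]^+}{\theta}.\tag{8}$$

*Proof:* Take $a=R$. Then (2) gives $w_i(j)\ge1$ for all $j$, so $p\le2+D$ and $C=p+D\ge2p-2$.

For (8), take $a=a'=r+1$ and $M=d-r-2\ge0$. Since $a+M=d-1$, the last $a'$ rounds carry traffic at least $p$ by (1). Hence $C\ge2p+D+kM\mu$, where the last term is absent if $M=0$. Also $\log_bq\le2d-R=M+2$, so the case $M=0$ is complete.

For $M\ge1$, inequality (6) and $b^M\ge kM$ give
$$p^2\le2b^ap+\frac{b^R}{kM}(D+kM\mu).$$
As $b^a/p<b^{-M}$ and $2Mb^{-M}\le1$,
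$$D+kM\mu\ge kMq\,(1-2b^a/p)\ge kq(M-1).$$
Dividing the resulting bound on $C$ by $kp$ gives (8). ∎

The first assertion is the familiar bandwidth bound (cf. [5], [17]), which we include so that the results below are self-contained.

### B. The Hybrid Scheme

We recall the classical scheme [7], [4] for $p=b^d$ and $0\le r\le d$. Label the nodes by $d$ digits in base $b$. In round $t\le d$, each node communicates with the $k$ nodes that differ from it only in digit $t$.

In each of the first $r$ rounds, a node cuts its current segment of the vector into $b$ parts. It keeps the part indexed by its own digit $t$, sends each other part to the neighbor with that digit, and adds up what it receives. These messages have length $b^{-t}$. In the next $d-r$ rounds, neighbors exchange and add their whole segments, of length $b^{-r}$. Every node now holds a segment of $S$. The last $r$ rounds reassemble $S$ by reversing the first $r$.

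*Proposition 2:* If $p=b^d$, $0\le r\le d$ and $b^r$ divides $m$, the hybrid scheme has $d+r$ rounds and volume $\frac2k(1-b^{-r})+(d-r)b^{-r}$.

### C. The Chinese Remainder Scheme

Let $k=1$, and let $p$ be arbitrary. A *design* with shifts $s_1,\dots,s_R$ is a finite directed graph on pairs $(z,t)$ with $z\in\mathbb Z$. Each edge leads from $(z,t-1)$ either to $(z,t)$ or to $(z+s_t,t)$, and edges of the second kind are *transfers*. There are $p$ consecutive input positions at time 0 and $p$ consecutive output positions at time $R$. We require exactly one path from each input to each output.

Let node $z\bmod p$ host position $z$, and let every vertex add the values of its predecessors. Then all nodes obtain the sum. As in the circulant algorithms of [6], [9], cut the vectors into $p$ blocks and run a different cyclic translate of the design on each block. In round $t$, node $v$ sends only to $v+s_t\bmod p$, and each transfer adds at most one block to every node's message. A design with $n$ transfers therefore gives $V\le n/p$.

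Our design has two halves, of $R_1=\lfloor R/2\rfloor$ and $R_2=\lceil R/2\rceil$ rounds. They meet in the *core* $\{0,\dots,gh-1\}$, where $g$ and $h$ are coprime.

For the first half, choose $\tau\le R_1$ with $2^\tau\ge h$. Put $L=2^\tau-h+1$ and $f=R_1-\tau$, and suppose that
$$gL2^f\ge p.\tag{9}$$
Write positions as $x+gy$ with $0\le x<g$, so that the core is given by $0\le y<h$. Place the inputs at $g-p,\dots,g-1$. By (9), they satisfy $-L2^f<y\le0$. In units of $g$, the shifts are
$$L2^{f-1},\dots,2L,L,\quad 2^{\tau-1},\dots,2,1.$$
From each input, exactly one subset of the first $f$ shifts leads into $-L<y\le0$. From there, exactly one subset of the last $\tau$ shifts leads to any given core position with the same $x$, since $L+h-2<2^\tau$. The first half is the union of these paths. All its vertices at time $f$ satisfy $-L<y\le0$, so the union creates no further paths from inputs to the core. Thus an input has one path to each core position congruent to it modulo $g$, and none to the others.

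To count transfers, consider a round with shift $s$ in units of $g$. In the first $f$ rounds, a transfer starts at $-2s<y\le-s$, where $s\ge L$. In the last $\tau$ rounds, it starts at $\max\{-2s,-L\}<y\le h-1-s$. Starting positions with $y\le-s$ are input positions, and their ranges in different rounds are disjoint. They account for at most $p$ transfers. The others number at most $g(h-1)$ in each of the last $\tau$ rounds. The total is at most $p+\tau gh$.

The second half is the time reversal of the same construction, with $(g,h,R_1,\tau)$ replaced by $(h,g,R_2,\tau')$. It joins each core position to the outputs congruent to it modulo $h$. By the Chinese remainder theorem, each input now has exactly one path to each output. Hence
$$V\le2+(\tau+\tau')\,gh/p.\tag{10}$$

It remains to choose the parameters. Assume $\theta,q\ge16$, and put
$$\ell=\log_2q,\qquad \eta=\max\{4/\theta,1/\ell\}\le\tfrac14,\qquad \kappa=2^{R_2-R_1},\qquad \xi=p/2^{R_2}.$$
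Then $\kappa\xi^2=q$ and $\xi\ge\sqrt8$. Take
$$h=\Bigl\lceil\frac{\xi}{1-\eta}\Bigr\rceil,\qquad g=\kappa h+1,\qquad \tau=\Bigl\lceil\log_2\frac h\eta\Bigr\rceil,\qquad \tau'=\Bigl\lceil\log_2\frac g\eta\Bigr\rceil .$$
The numbers $g$ and $h$ are coprime, with $h\le2\xi$ and $g\le3\kappa\xi$. Therefore $h/\eta\le\xi\theta=2^{R_1}$ and $g/\eta\le\kappa\xi\theta=2^{R_2}$, which gives $\tau\le R_1$ and $\tau'\le R_2$.

Since $L\ge(1-\eta)2^\tau$, we have $gL2^f\ge\kappa\xi2^{R_1}=p$, which is (9). The condition for the second half follows in the same way from $(1-\eta)h2^{R_2}\ge p$. Finally, $1/\xi=O(1/\ell)$, so $gh=(1+O(\eta))q$ and $\tau+\tau'\le\ell+2\log_2\ell+O(1)$. Substituting in (10) proves the following.

*Proposition 3:* For $k=1$ and $\theta,q\ge16$, with $\ell=\log_2q$ and an absolute implied constant,
$$V^*(p,R)\le2+\frac{\ell+2\log_2\ell+O(1+\ell/\theta)}{\theta}.$$

### D. The Layered Scheme

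A different scheme suits small $\theta$. Again let $k=1$. We use the fact that any $n\le2^u$ nodes can perform an all-reduce in $u$ rounds with messages of length 1 [3], [4]. Indeed, if each node on a cycle holds the sum of the inputs of its $x$ predecessors, one round can replace $x$ by either $2x$ or $2x+1$.

Suppose that $\theta$ is not an integer, and put
$$K=\lfloor\theta\rfloor,\qquad u=\Bigl\lceil\log_2\frac{3\theta K}{\theta-K}\Bigr\rceil,\qquad A=2^u,\qquad g=\lceil A/\theta\rceil .$$
If $R<2u$, the fact just quoted gives $V\le d<2u$. Otherwise, divide the nodes as evenly as possible into $2^{R-2u}$ layers, whose average size is $A^2/\theta$. We have
$$Kg^2\le\frac{A^2}{\theta}\cdot\frac K\theta\Bigl(1+\frac{3\theta}A\Bigr)\le\frac{A^2}\theta\le gA,$$
so every layer has between $Kg^2$ and $gA$ nodes.

In each layer, give $Kg^2$ nodes the distinct labels $(x,y,z)$ with $1\le x,y\le g$ and $1\le z\le K$. Put the node labeled $(x,y,z)$ in row $x$ and column $y$. Assign the other nodes of the layer to its rows, and separately to its columns, so that no row or column has more than $A$ nodes. Cut the vectors into $K$ equal pieces and proceed in three phases.

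1. In $u$ rounds, each row of each layer performs an all-reduce.
2. In $R-2u$ rounds, the nodes labeled $(x,y,z)$, one from each layer, perform an all-reduce of piece $z$ of their row sums. These messages have length $1/K$.
3. In $u$ rounds, each column of each layer performs an all-reduce. A labeled node contributes its piece from phase 2, padded with zeros, and the other nodes contribute zero.

Each column contains exactly one labeled node for each pair $(x,z)$, so every node obtains $S$.

*Proposition 4:* For $k=1$ and non-integer $\theta$, with $K=\lfloor\theta\rfloor$,
$$V^*(p,R)\le\frac RK+2\Bigl\lceil\log_2\frac{3\theta K}{\theta-K}\Bigr\rceil .$$

## IV. THE EXACT TRADE-OFF

When $p$ is a power of $b$, the inequalities of Section III-A can be combined without any loss.

*Theorem 1:* Let $p=(k+1)^d$. For $0\le r\le d$,
$$V^*(p,d+r)=\bar V^*(p,d+r)=\frac2k\Bigl(1-\frac1{(k+1)^r}\Bigr)+\frac{d-r}{(k+1)^r}.\tag{11}$$
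For $R\ge2d$, both quantities equal $\frac2k(1-\frac1p)$.

*Proof:* Achievability is Proposition 2, and the converse for $R\ge2d$ is Proposition 1. Let $r\le d-1$. Here $\theta=b^r$, $q=b^{d-r}$ and $p=q\theta$, and we must show that
$$C\ge2p+\bigl(k(d-r)-2\bigr)q.\tag{12}$$

Take $a=r+1$. Inequality (6) with $M=0$ and $a'=d-1$ reads $p^2\le(p/b)(2p+\theta D)$. Thus
$$D\ge(k-1)q.\tag{13}$$

First suppose that $r=d-1$, so that $q=b$. Then (7) and (13) give
$$C\ge2p-2+k(k-1)=2p+(k-2)q,$$
which is (12).

Next suppose that $r\le d-2$. Take $M=d-r-1$ and $a'=r$, so that $a+M=d$ and $q=b^{M+1}$. Dividing (6) by $\theta^2$ gives
$$D+(q-b)\mu\ge q(q-2).\tag{14}$$

To bound the traffic of the last $r$ rounds, consider a pair $(i,j)$ with $j\notin F_i$. Then $G_i$ determines $Y_j(a)$, so (4) and (5) give
$$\sigma_j(d)\le\sum_{\pi:F_i\to\{j\}}\bar c(\pi).$$
Each $j$ occurs in at least $p-b\theta=b\theta(b^M-1)$ such pairs, while each middle path is counted for at most $b\theta$ pairs. Summing over the pairs and applying Lemma 2, we get $\sum_j\sigma_j(d)\le\mu$. By (1), the last $r$ rounds carry traffic at least $p-\mu$. Adding the three groups of rounds,
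$$C\ge2p+D+(kM-1)\mu.\tag{15}$$

Put $\gamma=(kM-1)/(q-b)$. Since $q-b=b(b^M-1)\ge kM$, we have $0\le\gamma\le1$. Adding $1-\gamma$ times (13) to $\gamma$ times (14),
$$D+(kM-1)\mu\ \ge\ (k-1)q+\gamma q(q-b)\ =\ \bigl(k(M+1)-2\bigr)q .$$
Together with (15), this proves (12). ∎

*Remark 1:* Theorem 1 determines the optimal running time in the linear model. For example, if $k=1$, $p=2^d$ and $p$ divides $m$, the least time over all protocols is
$$\min_{0\le r\le d-1}\Bigl\{\alpha(d+r)+\beta m\Bigl(2+\frac{d-r-2}{2^r}\Bigr)\Bigr\}.$$
For $p=1024$, the trade-off is as follows.

| $R$ | 10 | 11 | 12 | 13 | 14 | 16 | 18 | $\ge19$ |
|---|---|---|---|---|---|---|---|---|
| $V^*$ | 10 | 5.5 | 3.5 | 2.625 | 2.25 | $2+\frac1{32}$ | 2 | $2-\frac1{512}$ |

*Remark 2:* The converse holds for every $m$, and it bounds the total traffic. Thus pipelining, unequal message lengths and nonlinear coding cannot improve on (11), even for the average node.

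## V. SINGLE-PORT NETWORKS OF ARBITRARY SIZE

In this section $k=1$ and $d=\lceil\log_2p\rceil$.

### A. Bandwidth-Optimal Protocols

A protocol is *bandwidth-optimal* if $V=2(1-1/p)$.

*Theorem 2:* The least number of rounds of a bandwidth-optimal protocol is $2d-1$ if $p$ is even, and $2d$ if $p$ is odd.

*Proof:* We use the following result of Träff [6, Theorems 1 and 2]. For any $n$ nodes, there is a reduce-scatter, which leaves block $j$ of the sum at node $j$, with $\lceil\log_2n\rceil$ rounds and volume $1-1/n$. There is an all-gather, which distributes these blocks to all nodes, with the same cost.

It follows that $2d$ rounds always suffice. For even $p$, run the reduce-scatter separately in two halves of size $p/2$. Let corresponding nodes exchange and add their blocks, and then run the all-gather in each half. This takes $2d-1$ rounds and has volume $2(1-2/p)+2/p=2-2/p$.

By (8), at least $2d-1$ rounds are necessary. It remains to exclude a bandwidth-optimal protocol with $R=2d-1$ when $p$ is odd.

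For such a protocol, $C\le pV=2p-2$. Since $2^{d-1}<p$, inequality (7) forces $D=0$ and $C=pV$, and both inequalities in (7) are equalities. Hence $\sum_j\sigma_j(d)=2$, and node $j$ receives traffic exactly $1-\sigma_j(d)$ after round $d$.

The equality $C=pV$ means that, in each round with positive traffic, every node sends and receives one message of the same length. Therefore $\sigma_j(d)=2/p$ for all $j$. As $\sigma_j(d-1)=0$, round $d$ has positive traffic, and its calls form a permutation without fixed points. Since $p$ is odd, this permutation has a cycle of length at least three. Let $e_0,e_1,e_2$ be three consecutive calls of that cycle, with $e_1$ going from $u$ to $v$.

Order the calls of rounds $1,\dots,d$ by round, breaking ties so that $e_2\prec e_1\prec e_0$. Put $\iota_e=I(S;T_e\mid T_{\prec e})$, so that $\sum_e\iota_e\le1$. These messages are independent by Lemma 1(a). Thus, for any set $\mathcal B$ of calls preceding $e$,
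$$I(S;T_e\mid T_{\mathcal B})=H(T_e)-H(T_e\mid T_{\mathcal B},S)\le\iota_e .$$

Let $e(j)$ be the call received by $j$ in round $d$. By Lemma 1(a), $Y_j(d)$ is a function of the messages incident with $j$. Those that precede $e(j)$ are functions of $Y_j(d-1)$, so they are jointly independent of $S$. The chain rule now gives
$$\sigma_j(d)\le\sum_{e\text{ incident with }j,\ e\succeq e(j)}\iota_e.\tag{16}$$

Sum (16) over $j$. Each call is counted at most twice, and $e_1$ is not counted at $u$ because $e_1\prec e_0=e(u)$. Hence $2\le2-\iota_{e_1}$, and $\iota_{e_1}=0$. For $j=v$, however, the only term in (16) is $\iota_{e_1}$, because $e_2\prec e_1=e(v)$. This contradicts $\sigma_v(d)=2/p$. ∎

### B. Protocols with Fewer Rounds

For $R\le2d-2$ the volume is at least 2, and the quantity of interest is the excess over this value.

*Theorem 3:* Let $p$ and $R$ vary so that $q=p^2/2^R\to\infty$. Suppose that $\theta=2^R/p$ either tends to infinity or stays bounded away from the integers. Then
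$$V^*(p,R)=2+(1+o(1))\frac{\log_2q}{\lfloor\theta\rfloor}.$$
If $\theta\to\infty$, the same formula holds for $\bar V^*(p,R)$.

*Proof:* For $\theta\to\infty$, combine Propositions 1 and 3, noting that $q\ge4$ implies $R\le2d-2$. By passing to subsequences, it remains to consider bounded $\theta$ that stays away from the integers. Put $K=\lfloor\theta\rfloor$. Both $R$ and $\log_2p$ equal $\log_2q+O(1)$, so Proposition 4 gives the upper bound.

For the lower bound, call a round *heavy* if it contains a call of length at least $1/K$, and let $s$ be the number of heavy rounds. Fix a node $i$. At most $2^R$ paths lead from $(i,0)$ to time $R$. Therefore at least $p-2^R/(K+1)$ nodes $j$ are the endpoint of at most $K$ of them.

Take such a node $j\ne i$, and choose a shortest call from each of its paths. The chosen messages, together with $X_{-i}$, determine $Y_j(R)$ and hence $S$. Their lengths thus add up to at least 1. It follows that one of these paths uses calls only in heavy rounds. The same is true for $j=i$, by the path with no calls.

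At most $2^s$ paths from $(i,0)$ use calls only in heavy rounds. Hence $2^s\ge p-2^R/(K+1)$, and
$$V\ge\frac sK\ge\frac1K\log_2\Bigl(p\,\frac{K+1-\theta}{K+1}\Bigr)=\frac{\log_2q}{K}-O(1).\qquad∎$$

*Remark 3:* For $R=2d-\rho$, the algorithm of [9, Eq. (36)] has volume $\bigl(2(p-1)+(2^\rho-1)(d-1)\bigr)/p$. As $\theta,q\to\infty$, its excess over 2 is larger than that of the Chinese remainder scheme by the factor
$$(1+o(1))\Bigl(\frac{2^d}p\Bigr)^2\frac d{\log_2q}.$$
The squared term approaches 4 when $p$ is just above a power of two, and the last term is unbounded when $q=p^{o(1)}$.

*Remark 4:* The ratio $\theta$ is an integer only if $p$ is a power of two, and then Theorem 1 applies. We have not determined the leading term when $\theta$ approaches an integer without being equal to it.

## VI. CONCLUSION

We have determined the exact trade-off between rounds and volume for all-reduce on $(k+1)^d$ nodes with $k$ ports, over all coded protocols. For single-port networks of arbitrary size, we have found the exact number of rounds needed for bandwidth optimality, as well as the leading term of the excess volume when fewer rounds are available, apart from the case in Remark 4. Every matching scheme uses only addition and copying.

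The exact value of $V^*(p,R)$ for general $p$ remains open. So does the corresponding question in asynchronous models, where a long message may overlap several short ones sent elsewhere in the network.

## APPENDIX A
## PROOF OF LEMMA 1

Let $\mathcal E$ be the set of early calls. Fix a total order $\prec$ on $\mathcal E$ in which earlier rounds come first. The *history* of a call $e$ sent by $u$ consists of the calls received by $u$ in earlier rounds and the calls sent by $u$ that precede $e$. A subset of $\mathcal E$ is *closed* if it contains the history of each of its members.

*Product structure:* Let $\mathcal D$ be closed, and let $\omega$ be a possible value of $T_{\mathcal D}$. Let $B_v$ be the set of inputs for which node $v$, on receiving the messages specified by $\omega$, sends the messages specified by $\omega$ on all its outgoing calls in $\mathcal D$. Induction along $\prec$ shows that $T_{\mathcal D}=\omega$ if and only if $X_v\in B_v$ for all $v$. Given $T_{\mathcal D}=\omega$, the inputs are therefore independent, and $X_v$ is uniform on $B_v$. The set $B_v$ depends only on the messages of the calls in $\mathcal D$ sent by $v$ and of their histories.

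*Part (a):* The vertex $(v,a)$ reaches at most $b^{R-a}<p$ vertices at time $R$. Choose $(j,R)$ that it does not reach. Then $Y_j(R)$ is a function of the states $Y_u(a)$ with $u\ne v$, and hence of $(X_{-v},T_{\mathcal E})$. Thus $S$, and with it $X_v$, is a function of $(X_{-v},T_{\mathcal E})$.

By the product structure for $\mathcal D=\mathcal E$, each $B_v$ is a singleton. So $X_v$ is determined by the early messages incident with $v$. In particular,
$$p=H(T_{\mathcal E})\le\sum_{e\in\mathcal E}H(T_e)\le p+D,$$
which gives the remaining claims of (a).

*Redundancy of a call:* Let $\nu_e$ be the entropy of $T_e$ given the messages in its history, and put $\rho_e=c_e-\nu_e\ge0$. If $e\notin\mathcal D$ and both $\mathcal D$ and $\mathcal D\cup\{e\}$ are closed, then
$$H(T_e\mid T_{\mathcal D})=\nu_e.\tag{17}$$
To see this, let $u$ be the sender of $e$. The history of $e$ lies in $\mathcal D$. Every call of $\mathcal D$ sent by $u$ precedes $e$, since otherwise $e$ would belong to $\mathcal D$. These calls and their histories thus lie in the history of $e$. Consequently $B_u$, and with it the conditional law of $T_e$, depends only on the messages in that history.

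Applying (17) to the initial segments of $\mathcal E$ gives $\sum_e\nu_e=p$. Hence $\sum_e\rho_e=D$.

*The weights:* Fix $i$. Let $\mathcal C_i$ be the set of early calls whose starting vertex is reachable from $(i,0)$, and put $G_i=T_{\mathcal E\setminus\mathcal C_i}$. Then $G_i$ is a function of $X_{-i}$. No call of $\mathcal C_i$ is incident with a node outside $F_i$, so by (a), $G_i$ determines the states of those nodes at time $a$.

The set $\mathcal E\setminus\mathcal C_i$ is closed. Indeed, if $(u,t-1)$ is not reachable from $(i,0)$, then neither is the starting vertex of any call that $u$ receives before round $t$ or sends up to round $t$. This set remains closed as the calls of $\mathcal C_i$ are added in order.

For $e\in\mathcal C_i$, let $P_e$ consist of $G_i$ and the messages of $\mathcal C_i$ that precede $e$. Put $\iota_e=I(S;T_e\mid P_e)$. By (17) and the chain rule,
$$H(T_e\mid P_e,S)=\nu_e-\iota_e,\qquad \sum_{e\in\mathcal C_i}\iota_e\le1.$$
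Define
$$w_i(v)=\sum_{e\in\mathcal C_i\text{ incident with }v}\iota_e\ +\sum_{e\in\mathcal C_i\text{ received by }v}\rho_e .$$
Every call has two endpoints and one receiver, so
$$\sum_vw_i(v)\le2+\sum_{e\in\mathcal C_i}\rho_e\le2+D.$$
An early call belongs to $\mathcal C_i$ for at most $b^{a-1}$ values of $i$. Summing over $i$ gives (3).

*The information bound:* Let $\mathcal B$ be the set of calls of $\mathcal C_i$ with an endpoint in $N$. By (a), $Y_N(a)$ is a function of $(G_i,T_{\mathcal B})$. For $e\in\mathcal B$, let $Q_e$ consist of $G_i$ and the messages of $\mathcal B$ that precede $e$. Then
$$I(S;Y_N(a)\mid G_i)\le\sum_{e\in\mathcal B}\bigl[H(T_e\mid Q_e)-H(T_e\mid Q_e,S)\bigr].$$
Since $Q_e$ is a part of $P_e$, we have $H(T_e\mid Q_e,S)\ge\nu_e-\iota_e$.

If the sender of $e$ is in $N$, then $Q_e$ contains all messages in the history of $e$. In that case $H(T_e\mid Q_e)\le\nu_e$, and the term for $e$ is at most $\iota_e$. Otherwise the receiver of $e$ is in $N$. In that case $H(T_e\mid Q_e)\le c_e=\nu_e+\rho_e$, and the term is at most $\iota_e+\rho_e$. The sum is therefore at most $\sum_{v\in N}w_i(v)$, which proves (2). ∎
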